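\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Azimuthal Jet Tomography with an Arbitrary Jet-Medium Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact relations are derived for the generic jet-energy loss model $dE/d\tau=-\kappa(T)E^a\tau^zT^{2+z-a}\zeta$ in which neither the coupling $\kappa(T)$ nor the fluctuations $\zeta$ appear. Earlier fits left the path-length exponent in the range $0\le z\le2$, because it can be traded against $\kappa(T)$. We show that, for power-law spectra, two geometrically similar collisions at equal temperature determine $z$ uniquely in (2+1)d ideal hydrodynamics with any equation of state. A lower bound on $z$ holds for a much wider class of spectra. For a longitudinally expanding elliptic medium we obtain a sum rule, exact in the eccentricity, that ties the high-$p_T$ harmonics $v_2$ and $v_4$ to the momentum and density dependence of $R_{AA}$. A nonlocal counterpart holds with transverse flow at large $p_T$. Applied to published fits, the bounds indicate $0.6\lesssim z\lesssim1.1$ with no ansatz for $\kappa(T)$. This range does not include departures of real collisions from the scaling assumptions.
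\end{abstract}

\end{frontmatter}

\section{Introduction}

The path-length dependence of jet quenching distinguishes elastic ($z=0$), radiative ($z=1$), and holographic ($z=2$) energy loss. Betz and Gyulassy \cite{BG1,BG2} compared these cases with the nuclear modification factor $R_{AA}$ and the high-$p_T$ elliptic flow $v_2$ at RHIC and LHC. They found that the whole range $0\le z\le2$ survives if the jet-medium coupling may depend on the temperature. Below, we construct observables from which this coupling drops out.

Later work showed that $v_2$ is also sensitive to event-by-event fluctuations \cite{NH} and to the onset time of quenching \cite{Andres}, and extracted effective length exponents \cite{Djordjevic1,Wu}. Two analyses are closest to ours. Arleo and Falmagne \cite{AF} fitted an energy loss proportional to the multiplicity per area and to $L^\beta$, and related $v_2$ to the slope of $R_{AA}$ at first order in the eccentricity. They use one path length per direction and a loss linear in the density. Majeed et al.\ \cite{Majeed} fitted a size exponent to CMS data from O+O to Pb+Pb \cite{CMS}. They found numerically that fluctuations lower this exponent, but left open its relation to the microscopic one in an evolving medium with a temperature-dependent coupling. We establish that relation.

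We write the model of Refs.\ \cite{BG1,BG2} as
\begin{equation}
\frac{dE}{d\tau}=-C_r\,\zeta\,f(E)\,\tau^z\,w(T),\qquad z\ge0,
\label{model}
\end{equation}
where originally $f=E^a$ and $w=\kappa(T)T^{2+z-a}$. The function $w\ge0$ is arbitrary and includes the freeze-out threshold. $C_r$ is the color factor of flavor $r$, and $\zeta\ge0$ is an independent random factor with any fixed distribution. A jet follows $\vec x(\tau)=\vec x_0+(\tau-\tau_0)\hat n(\phi)$. Its initial energy $E_0$ and final energy $P$ are related by
\begin{equation}
\int_P^{E_0}\frac{dE}{f(E)}=\Delta\equiv C_r\zeta I,\qquad
I=\int_{\tau_0}^\infty d\tau\,\tau^z\,w\big(T[\vec x(\tau),\tau]\big).
\label{I}
\end{equation}
We assume $0<\langle\Delta\rangle<\infty$ and $\int^\infty dE/f=\infty$. Let $g_r=dN_r/dE$ be the initial spectra. Since $dE_0/dP=f(E_0)/f(P)$, hadrons of momentum $p=\xi P$ are suppressed by
\begin{equation}
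R(p,\phi)=\big\langle e^{-\psi(\Delta)}\big\rangle,\qquad
e^{-\psi(\Delta)}=\frac{g_r(E_0)f(E_0)}{g_r(P)f(P)} .
\label{R}
\end{equation}
The average runs over events, production points, and $\zeta$. It also runs over $r$ and $\xi$, with normalized weight proportional to $\xi^{-1}D_r(\xi)g_r(p/\xi)$, where $D_r$ are the fragmentation functions. The harmonics are defined by $R=R_{AA}(1+2\sum_{j\ge1}v_{2j}\cos2j\phi)$.

Two classes of spectra are considered. In the \emph{general} class we only require that
\begin{equation}
\chi_r(E)=-\frac{(g_rf)'(E)}{g_r(E)}\quad\text{is nonnegative and nonincreasing.}
\label{G}
\end{equation}
For a thin medium the partonic suppression factor is $1-\chi_r\Delta$, so this says that quenching does not grow with energy. In the \emph{power-law} class, $g_r\propto E^{-n}$ with a common $n>1$, $f=E^a$ with $0\le a<1$, and the $D_r$ do not evolve. Then Eq.\ (\ref{G}) holds, the weight of $(r,\xi)$ does not depend on $p$, and
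\begin{equation}
R(p,\phi)=\Big\langle\big[1+(1-a)(\xi/p)^{1-a}\Delta\big]^{-(n-a)/(1-a)}\Big\rangle .
\label{P}
\end{equation}
Because $0\le1-(1+y)^{-m}\le my$ for $m,y\ge0$, dominated convergence gives
\begin{equation}
\Lambda(\phi)\equiv\lim_{p\to\infty}p^{1-a}\,[1-R(p,\phi)]=(n-a)\,\langle\xi^{1-a}C_r\zeta\rangle\,\langle I\rangle .
\label{Lambda}
\end{equation}
The power-law class is meant unless stated otherwise, and $R$ is taken to be differentiable wherever derivatives are written.

The background is boost-invariant hydrodynamics with any equation of state. The initial entropy density is $s=\sigma\,\Phi(\vec x/L)/\tau_0$, and jets are produced with density $L^{-2}\rho(\vec x/L)$. Thus $L$ is the transverse size and $\sigma$ sets the entropy per area. The profiles $(\Phi,\rho)$ are drawn from a fixed ensemble, which may contain lumpy events and a range of impact parameters.

\section{Results}

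\emph{The degeneracy.} At fixed $\sigma$ the ambiguity between $z$ and $\kappa(T)$ can be exact. Take a uniform Bjorken medium, $s=\sigma/\tau$, filling a region of any size and shape. Inside it $\tau=\sigma/s(T)$. Hence the replacement
\begin{equation}
z\to z',\qquad \kappa(T)\to\kappa(T)\,\big[\sigma T/s(T)\big]^{z-z'}
\label{deg}
\end{equation}
leaves the energy loss of every jet unchanged. No measurement of the size, azimuthal, or momentum dependence at this $\sigma$ can reveal $z$. In particular, the exponent $\beta$ of Ref.\ \cite{AF} cannot do so by itself. A method that works for all couplings and profiles has to vary $\sigma$.

\medskip
\emph{Similar collisions.} We call system 2 similar to system 1 if $L$, $\sigma$, and $\tau_0$ are all larger by the same factor $\lambda>1$. For an ideal fluid,
\begin{equation}
R_2(p,\phi)=R_1(\lambda^{-\nu}p,\phi),\qquad \nu=\frac{z+1}{1-a},
\label{scaling}
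\end{equation}
for every $\kappa(T)$ and every distribution of $\zeta$.

The proof starts from the familiar scale invariance of ideal hydrodynamics \cite{Bhalerao}. Each term of $\partial_\mu T^{\mu\nu}=0$ contains one derivative, so a solution remains a solution when all lengths and times are stretched at fixed temperature and flow velocity. The initial data obey $s_2(\lambda\vec x,\lambda\tau_0)=s_1(\vec x,\tau_0)$. Therefore, event by event, $T_2(\lambda\vec x,\lambda\tau)=T_1(\vec x,\tau)$. Pair the jet produced at $\vec x_0$ in system 1 with the jet of the same direction produced at $\lambda\vec x_0$ in system 2. This pairing preserves probabilities, and the trajectories obey $\vec x_2(\lambda\tau)=\lambda\vec x_1(\tau)$. The two jets thus pass through the same sequence of temperatures. Substituting $\tau\to\lambda\tau$ in Eq.\ (\ref{I}) gives
\begin{equation}
I_2=\lambda^{z+1}I_1 .
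\label{pair}
\end{equation}
Eq.\ (\ref{P}) depends on $I$ and $p$ only through $I/p^{1-a}$, which proves Eq.\ (\ref{scaling}). The argument is unchanged if $w$ also depends on the local flow velocity or on $\phi$. It therefore covers the azimuth-dependent coupling of Refs.\ \cite{BG1,BG2}.

Similar systems have equal soft $\langle p_T\rangle$ and multiplicities in the ratio $\lambda^3$, so $\lambda$ is measurable. For nuclei of uniform density with entropy proportional to the number of participants, both $L$ and $\sigma$ grow as $A^{1/3}$. This correlation of density and size is regarded as a degeneracy in Ref.\ \cite{Majeed}. Here it is the condition under which $\kappa(T)$ cancels. The $N_{\rm part}^{2/3}$ law for radiative energy loss \cite{Vitev} is the case $z=1$ with constant coupling.

A viscous solution is mapped in the same way if each transport coefficient is multiplied by one factor of $\lambda$ per gradient. Let $\eta\partial_\eta$ denote this joint variation of the viscosities and relaxation times. Differentiating Eq.\ (\ref{scaling}) at $\lambda=1$ gives
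\begin{equation}
(L\partial_L+{\cal D})\,R=0,\qquad
{\cal D}=\nu\,p\partial_p+\sigma\partial_\sigma+\tau_0\partial_{\tau_0}+\eta\partial_\eta .
\label{euler}
\end{equation}
The last two terms of ${\cal D}$ are the corrections that arise when $\tau_0$ and the viscosity are held fixed. They are absent for an ideal fluid with $\tau_0\to0$. In that limit, if the surfaces of constant $R_{AA}$ are written locally as $p\propto L^\beta\sigma^\gamma$, then
\begin{equation}
\beta+\gamma=\frac{z+1}{1-a}.
\label{betagamma}
\end{equation}
Both $\beta$ and $\gamma$ depend on the coupling and on the expansion, but their sum does not.

\medskip
\emph{Bounds on the path-length exponent.} The energy dependence of the loss is not known, and real spectra are not exact power laws. For two similar systems with the same vacuum spectra, define
\begin{equation}
z_-(p)=\frac{\ln\big[\ln R_2(p)/\ln R_1(p)\big]}{\ln\lambda}-1,\qquad
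z_+=\frac{\ln(p_2/p_1)}{\ln\lambda}-1,
\label{zpm}
\end{equation}
where $p_1$ and $p_2$ are momenta of equal suppression, $R_2(p_2)=R_1(p_1)$. Here $R$ may be taken at fixed $\phi$ or averaged over $\phi$. Then
\begin{equation}
z_-(p)\le z\le z_+ .
\label{bracket}
\end{equation}
The lower bound holds at every $p$ in the general class, and the upper bound holds in the power-law class. In the latter class $z_+=z$ if $a=0$, and $z_-(p)\to z$ as $p\to\infty$ for every $a$. Both bounds are therefore sharp, and the two curves $R_1$, $R_2$ determine $z$ and $a$ uniquely.

To prove the lower bound, note that Eqs.\ (\ref{I}) and (\ref{R}) give $\psi(0)=0$ and $\psi'(\Delta)=\chi_r(E_0)$. Since $E_0$ grows with $\Delta$, Eq.\ (\ref{G}) makes $\psi$ nondecreasing and concave. Hence $\psi(k\Delta)\le k\psi(\Delta)$ for $k\ge1$. With $k=\lambda^{z+1}$, Eq.\ (\ref{pair}) and Jensen's inequality yield
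\begin{equation}
R_2=\big\langle e^{-\psi(k\Delta_1)}\big\rangle\ge\big\langle\big(e^{-\psi(\Delta_1)}\big)^k\big\rangle\ge R_1^{\,k}.
\label{jensen}
\end{equation}
For $R_1<1$ this is $\ln R_2/\ln R_1\le k$, or $z_-\le z$. For the upper bound, Eq.\ (\ref{P}) is strictly increasing in $p$, so Eq.\ (\ref{scaling}) forces $p_2=\lambda^\nu p_1$. Thus $z_++1=\nu\ge z+1$. Finally, Eqs.\ (\ref{Lambda}) and (\ref{pair}) give $\ln R_2/\ln R_1\to\lambda^{z+1}$ as $p\to\infty$.

The lower bound does not need exact similarity. Suppose only that the jets can be paired so that $I_2\le K\lambda^{z+1}I_1$, with $K\ge1$. As $\psi$ is nondecreasing, $R_2\ge R_1^{\,k}$ still holds with $k=K\lambda^{z+1}$, and
\begin{equation}
z\ge z_-(p)-\frac{\ln K}{\ln\lambda}.
\label{K}
\end{equation}
For the same reason, if several mechanisms add up to $\sum_j\tau^{z_j}w_j(T)$, the bound applies to the largest $z_j$.

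It also covers independent gluon emission, whose relative fluctuations change with the system size. Take $a=0$ and let the loss $\delta E$ of a given jet be a Poisson sum with gluon spectrum $dN(\omega)$. Then \cite{BDMS}
\begin{equation}
\big\langle(1+\delta E/P)^{-n}\big\rangle=\int_0^\infty dt\,\frac{t^{n-1}e^{-t}}{\Gamma(n)}\,e^{-\psi_t},\qquad
\psi_t=\int dN(\omega)\,\big(1-e^{-t\omega/P}\big).
\end{equation}
Let the paired jet in system 2 emit $k_1$ times as many gluons, with energies larger by $k_2\ge1$. Its mean loss is larger by $k=k_1k_2\ge1$. Concavity of $1-e^{-x}$ shows that $\psi_t$ grows by at most the factor $k$. Including $t$ in the average of Eq.\ (\ref{jensen}) again gives $R_2\ge R_1^{\,k}$.

\medskip
\emph{An azimuthal sum rule.} Consider now purely longitudinal expansion, $s=\sigma\,\Phi(x/L_x,y/L_y)/\tau$, with a production density proportional to $\rho(x/L_x,y/L_y)$. The ensemble of $(\Phi,\rho)$ is assumed to be isotropic, although single events need not be. With $\varepsilon=(L_y^2-L_x^2)/(L_y^2+L_x^2)\ge0$,
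\begin{equation}
v_2+\varepsilon\,v_4=\frac{\varepsilon}{4R_{AA}}\,{\cal D}\big[R_{AA}(1-v_4)\big].
\label{sumrule}
\end{equation}
This holds at any eccentricity and opacity, for all $\kappa(T)$, profiles, and distributions of $\zeta$. Both harmonics refer to the short axis of the ellipse. For $\tau_0\to0$ one has ${\cal D}=\nu p\partial_p+\sigma\partial_\sigma$, so $\nu$ is the only parameter of the energy loss that appears.

In the coordinates $(x/L_x,y/L_y)$ a jet moves on a straight line with speed $1/L(\phi)$, where
\begin{equation}
\frac1{L(\phi)^2}=\frac{\cos^2\phi}{L_x^2}+\frac{\sin^2\phi}{L_y^2}
=\frac{L_x^2+L_y^2}{2L_x^2L_y^2}\,(1+\varepsilon\cos2\phi).
\end{equation}
By isotropy the direction of this line is irrelevant. The temperature histories are therefore distributed exactly as in a round system of size $L(\phi)$ with the same $\sigma$ and $\tau_0$. It follows that $R(p,\phi)=R_{\rm round}(p;L(\phi),\sigma,\tau_0)$. Using $d\ln L/d\phi=\varepsilon\sin2\phi/(1+\varepsilon\cos2\phi)$ and Eq.\ (\ref{euler}), whose proof applies equally to Bjorken flow, we find
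\begin{equation}
(1+\varepsilon\cos2\phi)\,\partial_\phi R=-\varepsilon\sin2\phi\;{\cal D}R .
\end{equation}
Multiply by $\sin2j\phi$ and average over $\phi$. With $c_0=R_{AA}$ and $c_j=R_{AA}v_{2j}$, this gives
\begin{equation}
2jc_j+\varepsilon\big[(j-1)c_{j-1}+(j+1)c_{j+1}\big]=\frac\varepsilon2\,{\cal D}\,(c_{j-1}-c_{j+1}),\qquad j\ge1 .
\end{equation}
Eq.\ (\ref{sumrule}) is the case $j=1$.

We note three consequences for $\tau_0\to0$. First, since $v_4=O(\varepsilon^2)$,
\begin{equation}
v_2=\frac\varepsilon4\,(\nu-\gamma)\,\frac{\partial\ln R_{AA}}{\partial\ln p}+O(\varepsilon^3).
\label{linear}
\end{equation}
This has the form of the relation in Ref.\ \cite{AF}, whose eccentricity is $e\simeq\varepsilon/2$ (see also Ref.\ \cite{Djordjevic2}). That relation thus survives the average over all paths, and its coefficient for any coupling is $\nu-\gamma$. An equivalence of azimuth and size was used empirically in Ref.\ \cite{CTV}.

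Second, applying Eq.\ (\ref{scaling}) to the round systems of sizes $L_x$ and $L_y$ gives
\begin{equation}
R(p,\pi/2;\sigma)=R\big((L_x/L_y)^\nu p,\,0;\,\sigma L_x/L_y\big).
\end{equation}
Out-of-plane jets see the temperatures that in-plane jets see at a lower multiplicity. Refs.\ \cite{BG1,BG2} lower the effective coupling with $\sqrt s$ and, as a separate adjustment, raise it out of plane. If both changes stem from $\kappa(T)$, then in this background one fixes the other. This makes exact a connection seen in models with a coupling enhanced near $T_c$ \cite{LS,ZL}.

Third, suppose that hotter matter does not stop a jet less, so that $w(T)$ is nondecreasing. Then $\partial_\sigma R(p,\phi)\le0$. Since $R_{AA}(1-v_4)$ is the average of $R$ with the nonnegative weight $1-\cos4\phi$,
\begin{equation}
v_2+\varepsilon\,v_4\le\frac{\varepsilon\,\nu}{4R_{AA}}\;p\,\partial_p\big[R_{AA}(1-v_4)\big].
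\label{ceiling}
\end{equation}
Equality holds for a flat profile if $w$ is constant over the temperatures that jets meet inside it, because $I$ is then independent of $\sigma$. For $(a,z)=(0,1)$ the standard choice $w\propto s$ has $\nu-\gamma=1$, while the ceiling is $\nu=2$. At a given slope of $R_{AA}$ and small $\varepsilon$, no such coupling can more than double $v_2$. The layer-wise limit of Ref.\ \cite{LS} was obtained numerically for single density shells, whereas Eq.\ (\ref{ceiling}) holds for all nondecreasing $w$.

\medskip
\emph{Transverse flow and general geometry.} Transverse flow preserves Eq.\ (\ref{euler}) but not Eq.\ (\ref{sumrule}). Let $\alpha_\parallel$ and $\alpha_\perp$ be the derivatives of $\ln R$, in a round system, with respect to the logarithms of the initial sizes along and across the jet. To first order $4v_2=\ln[R(p,0)/R(p,\pi/2)]=\varepsilon(\alpha_\perp-\alpha_\parallel)$. Eq.\ (\ref{euler}) gives $\alpha_\parallel+\alpha_\perp=-{\cal D}\ln R_{AA}$, so that to this order
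\begin{equation}
v_2=\frac\varepsilon4\,\big({\cal D}\ln R_{AA}+2\alpha_\perp\big).
\end{equation}
The term $\alpha_\perp$ vanishes for Bjorken flow. In general it is not fixed by symmetry and need not be small \cite{Molnar}.

At large $p$ the coupling can nevertheless be eliminated. Consider an ideal fluid with a constant speed of sound, any bounded initial profiles, and any fixed $\tau_0>0$. Multiplying the energy density by a constant maps solutions to solutions with the same flow. Hence $s=\hat s\,u(\vec x,\tau)$, where $\hat s\propto\sigma$ is the largest density met by the jets and $u$ does not depend on $\sigma$. Define the time that jets spend at each relative density, weighted by $\tau^z$:
\begin{equation}
dM_\phi(u)=\Big\langle\int_{\tau_0}^\infty d\tau\,\tau^z\,\delta\big(u-u[\vec x(\tau),\tau]\big)\Big\rangle\,du,\qquad 0<u\le1 .
\end{equation}
This measure depends only on $z$ and on the background. We regard $w$ as a locally bounded function of $s$ that vanishes below freeze-out, and assume that $M_\phi$ is finite away from $u=0$. Then the coefficient $\Lambda$ of Eq.\ (\ref{Lambda}) obeys
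\begin{equation}
\int\Lambda(\phi;\hat su)\,dM_{\phi'}(u)=\int\Lambda(\phi';\hat su)\,dM_{\phi}(u).
\label{cross}
\end{equation}
Indeed, $\langle I\rangle=\int w(\hat su)\,dM_\phi(u)$, so both sides equal the same constant times $\iint w(\hat suu')\,dM_\phi(u)\,dM_{\phi'}(u')$. This step is the cross-relation known from blind deconvolution \cite{Xu}. Eq.\ (\ref{cross}) relates in-plane and out-of-plane suppression with full transverse flow and without $\kappa(T)$. The same proof applies if $\phi$ and $\phi'$ label two systems that are not similar. The price is that data at all lower densities are required.

Such data would also fix the coupling once $z$ and the prefactor in Eq.\ (\ref{Lambda}) are known. In the variable $\ln\hat s$, the azimuthal average of $\langle I\rangle$ is the convolution of $w$ with a measure whose support begins at $-\ln u=0$. By Titchmarsh's theorem \cite{Titchmarsh}, if two distributions have supports bounded below, the support of their convolution begins at the sum of the two lower ends. Apply this to the difference of two couplings. If they give the same averaged $\Lambda$ for all $\hat s\le\hat s_{\max}$, they agree almost everywhere below $\hat s_{\max}$. No freedom is then left in $\kappa(T)$ to adjust $v_2$.

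\medskip
\emph{Comparison with published fits.} The following numbers are estimates, since real collisions satisfy our assumptions only approximately. They use published parametrizations and involve no new fit.

Ref.\ \cite{Majeed} describes the CMS data by $R_{AA}=(1+\delta p/p)^{-n(p)}$, with $\delta p=1.14\,G^{1.78}p^{0.335}$ in GeV units. The two exponents have errors of $0.16$ (statistical and systematic combined) and $0.06$. The size variable $G\propto\langle N_{\rm part}\rangle^{1/3}$ is $1$ for Pb+Pb and $0.44$ for O+O. The multiplicity per participant is about equal in central collisions of the two systems \cite{CMSmult}, so we take $\lambda=1/0.44=2.27$. At $p=30$ GeV the fit gives $\delta p/p=0.119$ and $0.0275$. Then $\ln R_{\rm PbPb}/\ln R_{\rm OO}=4.1$ and $z_-=0.73\pm0.16$. The central value varies only from $0.68$ to $0.76$ between 10 and 100 GeV.

Ref.\ \cite{AF} describes RHIC and LHC heavy-ion data by a momentum scale proportional to $\sigma L^\beta$, with $\beta=1.02^{+0.09}_{-0.06}$. By Eq.\ (\ref{betagamma}), every model of the power-law class that reproduces this law has $\nu=\beta+1$, whatever its coupling. Together,
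\begin{equation}
0.73\pm0.16\;\lesssim\;z\;\lesssim\;1.02^{+0.09}_{-0.06}.
\label{numbers}
\end{equation}

The lower end assumes $K=1$ and neglects nuclear parton distributions. By Eq.\ (\ref{K}), $z=0$ would require $K\gtrsim1.8$. For orientation, the charge radii of Pb and O are in the ratio $2.04$, which suggests a density mismatch of $(2.27/2.04)^3\simeq1.4$. For $z=0$ and a loss linear in $\sigma$, this amounts to $K\simeq1.4^{2/3}\simeq1.25$. A fixed onset time, viscosity, and differences of shape also contribute to $K$, and we have not bounded them.

The upper end is less secure. Ref.\ \cite{AF} fixes $\gamma=1$ and combines centralities of different shape. The fit of Ref.\ \cite{Majeed}, read at constant spectral index and with uncorrelated errors, gives instead $\nu\simeq1.78/(1-0.335)=2.7\pm0.3$. Taken alone it implies only $z\lesssim1.7\pm0.3$. The exclusion of $z=2$ therefore rests on Ref.\ \cite{AF}.

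\section{Conclusions}

We showed that the ambiguity between the path-length exponent and the jet-medium coupling found in Refs.\ \cite{BG1,BG2} can be exact at fixed entropy per area, and that it disappears when size and entropy per area are scaled together. For an ideal fluid with transverse flow and fluctuating initial conditions, two similar systems give the sharp bounds of Eq.\ (\ref{bracket}). For power-law spectra they determine $z$ uniquely, for every $\kappa(T)$ and every distribution of $\zeta$. The coupling also drops out of the relation between suppression and azimuthal asymmetry. This relation is the local sum rule (\ref{sumrule}) for longitudinal expansion, and the nonlocal identity (\ref{cross}) for transverse flow with a constant speed of sound at large $p_T$.

These relations are exact within the stated model. The range $0.6\lesssim z\lesssim1.1$ inferred from published fits favors radiative energy loss, but it is conditional on those fits and on approximate similarity. A direct test would compare $R_{AA}(p_T)$ for a light and a heavy system at beam energies chosen to give equal soft $\langle p_T\rangle$.

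\end{document}
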